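\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\sign}{sign}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\av}[2]{\langle {#1}\rangle_{#2}}
\newcommand{\vf}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{Le}{Lemma}[section]
\newtheorem{St}[Le]{Proposition}
\newtheorem{Th}[Le]{Theorem}
\newtheorem{Rem}[Le]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Sharp multiplicative inequalities with $\BMO$\\ via the rising sun lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Stolyarov, Vasyunin, and Zatitskiy on the sharp constant in the inequality $\|\vf\|_{L^r}\leq C\|\vf\|_{L^p}^{p/r}\|\vf\|_{\BMO}^{1-p/r}$, where $1\leq p\leq r$ and $r\geq2$. The Bellman function is replaced by the rising sun lemma, applied to truncations of~$|\vf|$. Explicit examples show that the constant is sharp on the interval, the circle, and the line.
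\end{abstract}

\section{Introduction}
The $L^r$-norm of a function is controlled by its norms in $L^p$ and $L^\infty$ whenever $p<r$. Chen and Zhu~\cite{ChenZhu} showed that $L^\infty$ may be replaced here by the larger space $\BMO$:
\begin{equation}\label{Mult}
\|\vf\|_{L^r}\leq C\|\vf\|_{L^p}^{\frac pr}\|\vf\|_{\BMO}^{1-\frac pr},\qquad 1\leq p<r<\infty.
\end{equation}
In dimension one, the best constant for $r\geq2$ was found by Stolyarov, Vasyunin, and Zatitskiy~\cite{SVZ}. The aim of this note is to obtain their result by elementary means.

The constant depends on the choice of the norm, so let us fix it. All functions are real-valued, $I$ is a bounded interval, and $\av{\vf}{J}=|J|^{-1}\int_J\vf$. We put
\begin{equation}\label{Norm}
\|\vf\|_{\BMO(I)}^2=\sup_{J\subset I}\av{(\vf-\av{\vf}{J})^2}{J},
\end{equation}
where $J$ runs over the subintervals of $I$. In the definition of $\|\vf\|_{\BMO(\R)}$, it runs over all bounded intervals. A function on the circle $\T$ is regarded as a periodic function on the line and is given the norm of $\BMO(\R)$. (Our proofs also apply if only intervals not longer than the period are allowed.) The main result of~\cite{SVZ} is as follows.

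\begin{Th}\label{Interval}
Let $1\leq p\leq r<\infty$ and $r\geq2$. If $\vf\in\BMO(I)$ and $\av{\vf}{I}=0$, then
\begin{equation}\label{Main}
\|\vf\|_{L^r(I)}\leq\Big(\frac{\Gamma(r+1)}{\Gamma(p+1)}\Big)^{\frac1r}\|\vf\|_{L^p(I)}^{\frac pr}\|\vf\|_{\BMO(I)}^{1-\frac pr}.
\end{equation}
Equality is attained at a non-zero function.
\end{Th}

The same paper contains two companion statements. The range of $p$ and $r$ in them is that of Theorem~\ref{Interval}.

\begin{Th}\label{Circle}
Inequality~\eqref{Main}, with $\T$ in place of $I$, holds for all $\vf\in\BMO(\T)$ with $\int_\T\vf=0$. The constant is the best possible.
\end{Th}

\begin{Th}\label{Line}
Inequality~\eqref{Main}, with $\R$ in place of $I$, holds for all $\vf\in L^p(\R)\cap\BMO(\R)$. The constant is the best possible.
\end{Th}

Let us recall how these results were obtained. Slavin and Vasyunin~\cite{SV} proved Theorem~\ref{Interval} for $p\leq2\leq r$ by computing Bellman functions of two variables. The proof in~\cite{SVZ} builds on those functions and constructs a Bellman function of three variables. Sharpness on the circle and the line is deduced there from the martingale transference principle of~\cite{SZ}, without an explicit example.

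We use none of these tools. If $\av{\vf}{I}=0$ and $\|\vf\|_{\BMO(I)}=1$, the rising sun lemma shows at once that the function
\begin{equation*}
t\mapsto e^t\int_I(|\vf|-t)_+^2,\qquad t\geq0,
\end{equation*}
does not increase (here $x_+=\max(x,0)$). Inequality~\eqref{Main} follows by integration in $t$. This monotonicity is the main point of the note.

The ingredients have a long history. The rising sun lemma is due to Riesz~\cite{Riesz}. Klemes~\cite{Klemes}, Korenovskii~\cite{Korenovskii}, and Lerner~\cite{Lerner} used it to get sharp estimates for the $L^1$-based $\BMO$ norm. Proposition~\ref{Key} below is a relative of the weak-$L^\infty$ bound of Bennett, DeVore, and Sharpley~\cite{BDS}, whose sharp form is due to Os\k{e}kowski~\cite{Osekowski}. Comparing moments with those of the exponential distribution by a sign change argument is standard in reliability theory, see~\cite{BMP}. The extremal function on the interval is taken from~\cite{SVZ}. Our example on the line is an explicit substitute for the homogenization procedure of~\cite{SZ} (attributed there to Nazarov), and shares with it the idea of mixing values on small scales.

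\begin{Rem}
We do not compute the Bellman function of~\textup{\cite{SVZ}}, which carries more information than the constant. The range $r<2$, which is not covered by the theorems above, is the subject of~\textup{\cite{VZZ}}.
\end{Rem}

We estimate the truncations in Section~\ref{STrunc} and pass to the moments in Section~\ref{SMom}. Theorem~\ref{Interval} is proved in Section~\ref{SConst}. Section~\ref{SCL} is devoted to Theorems~\ref{Circle} and~\ref{Line}.

\section{Estimate for truncations}\label{STrunc}
We start with two standard facts. First,
\begin{equation}\label{Min}
\av{(\vf-\av{\vf}{J})^2}{J}=\av{\vf^2}{J}-\av{\vf}{J}^2=\min_{c\in\R}\av{(\vf-c)^2}{J}.
\end{equation}
If $h$ is $1$-Lipschitz, then $(h(\vf)-h(c))^2\leq(\vf-c)^2$. Hence composition with $h$ does not increase the quantity~\eqref{Min}, and does not increase the $\BMO$ norm.

The second fact is the rising sun lemma in the form used in~\cite{Klemes} and~\cite{Lerner}. We include a proof for completeness.

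\begin{Le}\label{Sun}
Let $\psi\in L^1(I)$ and $\av{\psi}{I}\leq1$. There is an at most countable \textup(possibly empty\textup) family of disjoint intervals $J_k\subset I$ such that $\av{\psi}{J_k}=1$ for all $k$ and $\psi\leq1$ almost everywhere on $I\setminus\bigcup_kJ_k$.
\end{Le}
\begin{proof}
Let $I=[a,b]$. Put
\begin{equation*}
H(x)=\int_a^x(\psi-1),\qquad h(x)=\min_{[a,x]}H,\qquad R(x)=\max\big(h(x),H(b)\big).
\end{equation*}
The function $R$ is continuous and non-increasing. Since $H(b)\leq H(a)$, it agrees with $H$ at $a$ and $b$. Let the $J_k$ be the components of the open set $\{R\ne H\}$. At a point $x$ of this set, either $h(x)<H(x)$ or $h(x)<H(b)$, and in both cases $R$ is constant near $x$. So $R$ is constant on $J_k$. Therefore, $H$ takes equal values at the endpoints of $J_k$, that is, $\av{\psi}{J_k}=1$. The restriction of $H$ to the set $\{R=H\}$ is non-increasing, so $\psi-1=H'\leq0$ almost everywhere on that set.
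\end{proof}

The next proposition is the only step in the proof of the upper bounds that uses the $\BMO$ condition on subintervals.

\begin{St}\label{Key}
Suppose that
\begin{equation}\label{Assumption}
\|\vf\|_{\BMO(I)}\leq1\qquad\text{and}\qquad\av{|\vf|}{I}\leq1.
\end{equation}
Then
\begin{equation}\label{KeyIneq}
\int_I(|\vf|-t)_+^2\leq2\int_I(|\vf|-t)_+,\qquad t\geq0.
\end{equation}
\end{St}
\begin{proof}
The function $\psi=(|\vf|-t)_+$ is a $1$-Lipschitz function of $\vf$, and $0\leq\psi\leq|\vf|$. Thus $\|\psi\|_{\BMO(I)}\leq1$ and $\av{\psi}{I}\leq1$. On each interval $J_k$ given by Lemma~\ref{Sun},
\begin{equation*}
\av{\psi^2}{J_k}\leq\av{\psi}{J_k}^2+1=2=2\av{\psi}{J_k}.
\end{equation*}
Almost everywhere outside these intervals, $0\leq\psi\leq1$ and hence $\psi^2\leq2\psi$. Adding up, we get $\int_I\psi^2\leq2\int_I\psi$.
\end{proof}

\section{Comparison of moments}\label{SMom}
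Consider the normalized moments
\begin{equation*}
M(s)=\frac1{\Gamma(s+1)}\int_I|\vf|^s.
\end{equation*}

\begin{St}\label{Moments}
If $\vf$ satisfies~\eqref{Assumption}, $1\leq p\leq r<\infty$, and $r\geq2$, then $M(r)\leq M(p)$.
\end{St}
\begin{proof}
Put $F(t)=\frac12\int_I(|\vf|-t)_+^2$ for $t\geq0$. Since $\vf\in L^2(I)$, this function is $C^1$-smooth, with $F'(t)=-\int_I(|\vf|-t)_+$. Inequality~\eqref{KeyIneq} says that $F+F'\leq0$. Therefore,
\begin{equation}\label{Monotone}
g(t)=e^tF(t)\quad\text{is non-increasing, and}\quad g(0)=F(0)=M(2).
\end{equation}
It suffices to show that $M$ is non-increasing on $[2,\infty)$ and that $M(p)\geq M(2)$ for $1\leq p<2$.

\emph{Exponents greater than two.} For $s>2$ and $x\geq0$, the Beta integral gives
\begin{equation*}
\frac{x^s}{\Gamma(s+1)}=\frac1{\Gamma(s-2)}\int_0^\infty t^{s-3}\,\frac{(x-t)_+^2}{2}\,dt.
\end{equation*}
We substitute $x=|\vf|$ and integrate over $I$:
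\begin{equation*}
M(s)=\int_0^\infty g(t)\gamma_s(t)\,dt,\qquad\text{where}\quad\gamma_s(t)=\frac{t^{s-3}e^{-t}}{\Gamma(s-2)}.
\end{equation*}
Each $\gamma_s$ is a probability density, so $M(s)\leq M(2)<\infty$ by~\eqref{Monotone}. If $2<p<r$, the ratio $\gamma_r/\gamma_p$ is a positive multiple of $t^{r-p}$. Thus $\gamma_r-\gamma_p$ is negative to the left of some point $t_0$ and positive to the right of it. This difference has zero integral, whence
\begin{equation*}
M(r)-M(p)=\int_0^\infty\big(g(t)-g(t_0)\big)\big(\gamma_r(t)-\gamma_p(t)\big)\,dt\leq0.
\end{equation*}

\emph{Exponents less than two.} The inequality $M(1)\geq M(2)$ is~\eqref{KeyIneq} with $t=0$. For $1<p<2$, we start from the identity
\begin{equation*}
\frac{x^p}{\Gamma(p+1)}=\frac1{\Gamma(p-1)}\int_0^\infty t^{p-2}(x-t)_+\,dt.
\end{equation*}
Integration by parts and the bound $F(t)\leq F(0)e^{-t}$ from~\eqref{Monotone} yield
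\begin{align*}
\Gamma(p-1)M(p)&=-\int_0^\infty t^{p-2}F'(t)\,dt=(2-p)\int_0^\infty t^{p-3}\big(F(0)-F(t)\big)\,dt\\
&\geq F(0)\,(2-p)\int_0^\infty t^{p-3}(1-e^{-t})\,dt=F(0)\int_0^\infty t^{p-2}e^{-t}\,dt.
\end{align*}
The boundary terms vanish because $F(0)-F(t)$ and $1-e^{-t}$ are $O(\min(t,1))$. The last expression equals $\Gamma(p-1)M(2)$.
\end{proof}

\section{The constant on the interval}\label{SConst}
We are ready to prove Theorem~\ref{Interval}. Let $\av{\vf}{I}=0$ and $\vf\not\equiv0$. By homogeneity, we may take $\|\vf\|_{\BMO(I)}=1$. Then $\av{|\vf|}{I}\leq\av{\vf^2}{I}^{1/2}\leq1$, so Proposition~\ref{Moments} applies. Its conclusion is exactly~\eqref{Main} raised to the power $r$.

It remains to exhibit a case of equality. Inequality~\eqref{Main} is invariant under affine changes of the variable, so let $I=(-2,2)$ and, as in~\cite{SVZ},
\begin{equation*}
\vf_0(x)=\sign(x)\,\Big(\ln\frac1{2-|x|}\Big)_+.
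\end{equation*}
This function is odd and $\int_I|\vf_0|^s=2\Gamma(s+1)$ for $s>0$. In particular, $\av{\vf_0^2}{I}=1$. So $\vf_0$ gives equality in~\eqref{Main} provided its mean square oscillation~\eqref{Min} is at most one on every interval $J\subset I$.

The logarithm has this property on every interval $(a,b)\subset(0,\infty)$, because
\begin{equation*}
\int_a^b\Big(1+\ln\frac yb\Big)^2dy=\Big[y+y\ln^2\frac yb\Big]_a^b\leq b-a.
\end{equation*}
On $(-1,2)$, the function $\vf_0$ is a $1$-Lipschitz function of $\ln(2-x)$. This settles the case $J\subset(-1,2)$ and, by symmetry, the case $J\subset(-2,1)$. Any other interval has endpoints $-2+a_1$ and $2-a_2$ with $0\leq a_1,a_2\leq1$. Since $\ln^2y$ decreases on $(0,1)$ and has average $2$ there,
\begin{equation*}
\int_J\vf_0^2=\sum_{i=1}^2\int_{a_i}^1\ln^2y\,dy\leq\sum_{i=1}^22(1-a_i)\leq4-a_1-a_2=|J|.
\end{equation*}
Theorem~\ref{Interval} is proved.

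\section{The circle and the line}\label{SCL}
\subsection{Inequality}
For the circle, we apply Theorem~\ref{Interval} on one period; restriction to an interval does not increase the $\BMO$ norm. For the line, let $\vf\in L^p(\R)$ be normalized by $\|\vf\|_{\BMO(\R)}=1$, and let $I_n=[-n,n]$. By H\"older's inequality, $\av{|\vf|}{I_n}\leq(2n)^{-1/p}\|\vf\|_{L^p(\R)}\leq1$ for large $n$. Proposition~\ref{Moments} does not require the average of $\vf$ to vanish, so we may apply it on $I_n$ and let $n\to\infty$.

\subsection{Sharpness}
Both remaining assertions will follow from one construction.

\begin{Le}\label{Example}
For every integer $m\geq2$, there is a function $\psi_m\geq0$ on $\R$, vanishing outside $[0,1]$, such that
\begin{equation*}
\|\psi_m\|_{\BMO(\R)}\leq1+\frac2m,\qquad\int_\R\psi_m^2\leq2,\qquad\lim_{m\to\infty}\int_\R\psi_m^s=\Gamma(s+1)\quad\text{for all }s\geq1.
\end{equation*}
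\end{Le}
\begin{proof}
Let $N=2m$. By a cell of rank $k$ we mean an interval $[iN^{-k},(i+1)N^{-k})$ with $i\in\mathbb{Z}$. Let $E_0=[0,1)$. To obtain $E_j$ from $E_{j-1}$, remove the first and the last cell of rank $j$ from every cell of rank $j-1$ contained in $E_{j-1}$. Put
\begin{equation*}
\tau=\sum_{j\geq1}\chi_{E_j},\qquad\psi_m=\frac\tau m.
\end{equation*}
In other words, $\tau(x)$ counts the digits of $x\in[0,1)$ in base $N$ that precede the first digit equal to $0$ or $N-1$.

We have $|E_j|=q^j$ with $q=1-\frac1m$. Thus $|\{\psi_m>t\}|=q^{\lfloor mt\rfloor+1}$ for $t\geq0$. This quantity does not exceed $e^{-t}$ and tends to $e^{-t}$ as $m\to\infty$. Integrating against $st^{s-1}\,dt$, we get the last two claims of the lemma. We also have $\int\tau=\sum_{j\geq1}q^j=m-1$ and $\int\tau^2=\sum_{j\geq1}(2j-1)q^j=(m-1)(2m-1)$, whence
\begin{equation}\label{Cell}
\int_0^1(\tau-m)^2=m^2-m+1\leq m^2.
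\end{equation}

To estimate the $\BMO$ norm, fix an interval $J$. Let $k$ be the least non-negative integer such that $N^{1-k}\leq|J|$, and write $\tau=u+v$, where $u=\min(\tau,k)$ and $v=(\tau-k)_+$.

On a cell of rank $k$, the function $v$ is either zero or a rescaled copy of $\tau|_{[0,1)}$. By~\eqref{Cell}, the average of $(v-m)^2$ over the cell is at most $m^2$ in both cases. The cells of rank $k$ that meet $J$ have total length at most $|J|+2N^{-k}\leq(1+\frac1m)|J|$. Consequently,
\begin{equation}\label{Fine}
\av{(v-m)^2}{J}\leq m^2+m\leq\Big(m+\frac12\Big)^2.
\end{equation}

Let $i=\min_Ju$. We claim that $u\leq i+3$ on $J$. Otherwise $k\geq i+4$ and $J$ meets $E_{i+2}$. By the choice of $k$, we then have $|J|<N^{2-k}\leq N^{-i-2}$. But the distance from $E_{i+2}$ to the complement of $E_{i+1}$ is at least $N^{-i-2}$. So $J\subset E_{i+1}$, which contradicts the definition of $i$.

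Thus $|u-i-\frac32|\leq\frac32$ on $J$. By~\eqref{Fine} and the triangle inequality in $L^2(J)$,
\begin{equation*}
\av{(\tau-c)^2}{J}^{1/2}\leq m+2,\qquad\text{where}\quad c=m+i+\frac32.
\end{equation*}
In view of~\eqref{Min}, this gives $\|\tau\|_{\BMO(\R)}\leq m+2$.
\end{proof}

Suppose that~\eqref{Mult} holds on the line with a constant $C$. Substituting $\psi_m$ and letting $m\to\infty$, we get $\Gamma(r+1)\leq C^r\Gamma(p+1)$. This completes the proof of Theorem~\ref{Line}.

For the circle, consider the function
\begin{equation*}
\Psi_m(x)=\sum_{n\in\mathbb{Z}}(-1)^n\psi_m(x-5n).
\end{equation*}
It has period $10$ and zero average over the period; the length of the period does not affect the constant. If an interval $J$ meets at most one of the segments $[5n,5n+1]$, then $\Psi_m$ coincides on $J$ with a shift of $\pm\psi_m$. If $J$ meets $\ell\geq2$ of them, then
\begin{equation*}
\int_J\Psi_m^2\leq2\ell\leq4(\ell-1)\leq|J|.
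\end{equation*}
Hence $\|\Psi_m\|_{\BMO(\R)}\leq1+\frac2m$. Moreover, $\int_0^{10}|\Psi_m|^s\to2\Gamma(s+1)$ for $s\geq1$. Substituting $\Psi_m$ into~\eqref{Mult}, we again get $\Gamma(r+1)\leq C^r\Gamma(p+1)$, and Theorem~\ref{Circle} is proved.

\begin{thebibliography}{99}
\bibitem{BMP} R.~E.~Barlow, A.~W.~Marshall, F.~Proschan, \emph{Properties of probability distributions with monotone hazard rate}, Ann. Math. Statist. \textbf{34} (1963), 375--389.

\bibitem{BDS} C.~Bennett, R.~A.~DeVore, R.~Sharpley, \emph{Weak-$L^\infty$ and $\BMO$}, Ann. of Math. \textbf{113} (1981), 601--611.

\bibitem{ChenZhu} J.~Chen, X.~Zhu, \emph{A note on $\BMO$ and its application}, J. Math. Anal. Appl. \textbf{303} (2005), 696--698.

\bibitem{Klemes} I.~Klemes, \emph{A mean oscillation inequality}, Proc. Amer. Math. Soc. \textbf{93} (1985), 497--500.

\bibitem{Korenovskii} A.~A.~Korenovskii, \emph{On the connection between mean oscillation and exact integrability classes of functions}, Math. USSR-Sb. \textbf{71} (1992), 561--567.

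\bibitem{Lerner} A.~K.~Lerner, \emph{The John--Nirenberg inequality with sharp constants}, arXiv:1303.3310.

\bibitem{Osekowski} A.~Os\k{e}kowski, \emph{Weak-$L^\infty$ inequalities for $\BMO$ functions}, New York J. Math. \textbf{21} (2015), 699--713.

\bibitem{Riesz} F.~Riesz, \emph{Sur un th\'eor\`eme de maximum de MM.~Hardy et Littlewood}, J. London Math. Soc. \textbf{7} (1932), 10--13.

\bibitem{SV} L.~Slavin, V.~Vasyunin, \emph{Sharp $L^p$ estimates on $\BMO$}, arXiv:1110.1771.

\bibitem{SVZ} D.~Stolyarov, V.~Vasyunin, P.~Zatitskiy, \emph{Sharp multiplicative inequalities with $\BMO$~I}, arXiv:2001.09454.

\bibitem{SZ} D.~Stolyarov, P.~Zatitskiy, \emph{Sharp transference principle for $\BMO$ and $A_p$}, arXiv:1908.09497.

\bibitem{VZZ} V.~Vasyunin, P.~Zatitskiy, I.~Zlotnikov, \emph{Sharp multiplicative inequalities with $\BMO$~II}, arXiv:2111.05565.
\end{thebibliography}

\end{document}
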